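\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\x}{{\bf x}}
\newcommand{\rmod}{\operatorname{rmod}}
\newcommand{\ord}{\operatorname{ord}}

\title{The $\mu$-constant stratum in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the complex numbers, a $\mu$-constant deformation of an isolated hypersurface singularity preserves its topology and its spectrum. We show that in characteristic $p>0$ the Milnor number is, stably, the only invariant. Any two singularities with the same Milnor number and number of variables are joined by $\mu$-constant deformations after adding $z^{q+1}$, for $q$ a large power of $p$, and a nondegenerate quadratic form. For functions of two variables we also study the $\mu$-constant stratum without stabilization, for arbitrary modality. It can be singular in every positive characteristic. It splits, however, into finitely many unobstructed strata indexed by the resolution of $df$, and we give a closed formula for their dimensions. This yields the right modality of the general member of every component, and extends the theorem of Wahl and the formula of Wall and Mattei to right equivalence in characteristic $p$.
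\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$. We study isolated singularities $f\in K[[x_1,\ldots,x_n]]$ under right equivalence, with no restriction on the modality. Greuel and Nguyen \cite{GN} treated the right simple singularities, and Nguyen \cite{Ng} gave lists of the unimodal and bimodal ones. He conjectured that the right modality always equals the dimension of the $\mu$-constant stratum. Svoray \cite{Sv} has recently proved this, and has bounded the Milnor number in terms of $p$ and the modality. The classification problem thus leads to two questions on the $\mu$-constant stratum. Which singularities does it connect? What are its dimension and its local structure?

Our first result, Theorem \ref{thmA}, answers the first question after a suspension, for all isolated singularities. If $q$ is a large power of $p$, then $f+z^{q+1}$ is joined by $\mu$-constant deformations, up to nondegenerate quadratic forms, to a normal form depending only on $\mu(f)$ and $n$. For $p>2$ this normal form is $A_{q\mu(f)}$. For plane curves one fixed suspension works for all $f$.

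Nothing like this holds over $\mathbb C$. There the topological type is constant in $\mu$-constant families (\cite{LR}, and \cite{OA} for surfaces). So is the spectrum \cite{Var}, and the spectrum of a suspension of $f$ determines that of $f$ \cite{SS}. Theorem \ref{thmA} implies that in characteristic $p$ a spectrum with the same formal properties could record nothing beyond $\mu$ and $n$ (Corollary \ref{corA}).

Our second result, Theorem \ref{thmB}, concerns the second question in two variables, and hence in corank at most $2$. Over $\mathbb C$ the stratum is smooth by Wahl \cite{Wah}, and Wall \cite{Wal} and Mattei \cite{Mat} computed its dimension from the resolution. Campillo, Greuel and Lossen \cite{CGL} extended Wahl's theory to the \emph{curve} $f=0$ in any characteristic. For $p>0$, however, the resolution of this curve does not even determine $\mu(f)$. We use instead the resolution of the form $df$, which goes back to Giraud \cite{Gir}. We prove that the deformations preserving it are unobstructed, and we compute their number of parameters. The $\mu$-constant stratum is a finite union of these strata, and it is already singular for $x^d+y^d$ (Proposition \ref{propC}). Related strata of exact forms on curves are studied by Hippold \cite{Hip}. We do not determine which resolution trees occur, nor the adjacencies between them.

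Definitions are collected in \S\ref{sec2} and the results are stated in \S\ref{sec3}. Section \ref{sec4} analyses the algorithm which finds the type of a function of two variables. The proofs are in \S\ref{sec5}. That of Theorem \ref{thmA} borrows an idea of Cowsik and Nori \cite{CN} and uses the irreducibility of the punctual Hilbert scheme of the plane \cite{Bri,Pre}. That of Theorem \ref{thmB} adapts the use of logarithmic vector fields from the equisingularity theory of Wahl and Mattei.

\section{Modality, $\mu$-homotopy and types}\label{sec2}

\subsection{Modality}
Let $\m$ be the maximal ideal of $K[[\x]]=K[[x_1,\ldots,x_n]]$. Let $j(f)$ be the Jacobian ideal of $f$ and $\mu(f)=\dim_K K[[\x]]/j(f)$. A \emph{singularity} is an $f\in\m^2$ with $\mu(f)<\infty$. It is right $2\mu(f)$-determined \cite{BGM}.

The \emph{semiuniversal unfolding} of $f$ is $f_\lambda=f+\sum\lambda_i\x^{\alpha_i}$, where the monomials $\x^{\alpha_i}$ form a basis of $\m/\m j(f)$. Its base is an affine space of dimension $\mu(f)+n-1$. The \emph{$\mu$-constant stratum} is the locally closed set
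$$\Delta_\mu=\{\lambda\mid \mu(f_\lambda)=\mu(f)\},$$
with its reduced structure. We refer to \cite{GN} for the definition of the right modality $\rmod(f)$. We only need Svoray's theorem \cite[Thm.~4.13]{Sv}:
\begin{equation}\label{svoray}
\rmod(f)=\dim_0\Delta_\mu .
\end{equation}

\subsection{$\mu$-homotopy}
A \emph{$\mu$-constant family} is a series $F\in\cO(T)[[\x]]$, with $T$ a connected variety, whose members $F_t$ are singularities with one and the same Milnor number. Two singularities are \emph{$\mu$-homotopic}, $f\simeq g$, if a finite chain of such families joins them.

Right equivalent singularities are $\mu$-homotopic. Indeed, $t^{-1}\varphi(t\x)$ joins a coordinate change $\varphi$ to its linear part, and $GL_n$ is connected.

We write $f\oplus g$ for the sum in separate variables. Since $\mu(f\oplus g)=\mu(f)\mu(g)$, this operation respects $\simeq$. We call $f$ and $g$ \emph{stably $\mu$-homotopic}, $f\approx g$, if $f\oplus Q\simeq g\oplus Q'$ for quadratic forms $Q,Q'$ with $\mu=1$, possibly in no variables. For a positive multiple $k$ of $p$ we put $A_k=z^{k+1}$, so that $\mu(A_k)=k$.

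\subsection{The type of a function of two variables}\label{sectype}
Let $f\in K[[x,y]]$ be a singularity. Consider blow-ups
$$X_r\to\cdots\to X_1\to X_0=\operatorname{Spec}K[[x,y]]$$
with centres closed points $P_j\in X_{j-1}$. We write $E_j$ for the exceptional curve of $P_j$ and for its strict transforms. Let $D_i\subset X_i$ be the reduced exceptional divisor. Let $\Theta_i$ be the locally free sheaf of vector fields on $X_i$ tangent to $D_i$. For $i\ge1$ we can write
$$df(\Theta_i)=\cO_{X_i}\Big(-\sum_{j\le i}N_jE_j\Big)\cdot I_i$$
with an ideal sheaf $I_i$ of finite colength. The number $N_j$ does not depend on $i$. The zeros of $I_i$ are the \emph{bad points} of $X_i$.

The \emph{resolution of $df$} is obtained by blowing up the origin, and then bad points until none is left. This process stops (Lemma \ref{lemstop}). Since it is local, its result does not depend on the order of the steps.

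Write $j\to l$ if $P_j$ lies on $E_l$. The \emph{type} $\tau(f)$ consists of the relation $\to$ and the numbers $N_j$ of the resolution, up to renumbering. It is an invariant of the right class of $f$. Let $s_j\in\{0,1,2\}$ be the number of $l$ with $j\to l$, and put
$$a_j=N_j-\sum_{j\to l}N_l,\qquad b_j=a_j+s_j-2,\qquad
c_j=\Big\lceil \frac{N_j}{p}\Big\rceil-\sum_{j\to l}\Big\lceil \frac{N_l}{p}\Big\rceil .$$
For a type $\tau$ we define
\begin{equation}\label{formula}
\mu(\tau)=1+\sum_j a_jb_j,\qquad
m(\tau)=\sum_j\frac{b_j(b_j-1)}2+\sum_j\frac{c_j(c_j+1)}2-1 .
\end{equation}

\section{Stable normal forms and the number of moduli}\label{sec3}

\subsection{Any number of variables}

\begin{theorem}\label{thmA}
Let $f\in K[[x_1,\ldots,x_n]]$ be a singularity with Milnor number $\mu$. For every sufficiently large power $q$ of $p$ the following holds.

I. If $p>2$ or $n$ is even, then $f\oplus A_q\approx A_{q\mu}$.

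II. If $p=2$ and $n$ is odd, then $f\oplus A_q\approx A_2\oplus A_{q\mu/2}$.

\noindent For $n=2$ we have moreover, for every $p$ and every $\mu$,
$$f\oplus A_{p^2}\oplus A_{p^2}\simeq A_{p\mu}\oplus A_p\oplus A_p\oplus A_p .$$
\end{theorem}

Thus two singularities $f,g$ in $n$ variables satisfy $f\oplus A_q\approx g\oplus A_q$ for large $q$ if and only if $\mu(f)=\mu(g)$. Case II appears because in characteristic $2$ a quadratic form with $\mu=1$ has an even number of variables.

\begin{corollary}\label{corA}
Let $\nu$ assign to each singularity over $K$ an element of a commutative cancellative monoid, for instance a nonzero element of the group ring $\mathbb Z[\mathbb Q]$. Suppose that $\nu$ is constant in $\mu$-constant families and that $\nu(f\oplus g)=\nu(f)\nu(g)$. Then $\nu(f)$ depends only on $\mu(f)$ and on the number of variables.
\end{corollary}

\subsection{Two variables}
Let $f\in K[[x,y]]$ be a singularity. In the base of its semiuniversal unfolding, fix an open neighbourhood $T$ of $0$ on which the $\x^{\alpha_i}$ span $\m/\m j(f_\lambda)$. For a type $\tau$, let $\Delta_\tau$ be the set of $\lambda\in T$ such that $f_\lambda$ is a singularity of type $\tau$.

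Fix a numbering of $\tau$. Let $Y_\tau$ be the scheme of pairs consisting of a point $\lambda\in\Delta_\tau$ and a resolution of $df_\lambda$ numbered in this way. Its equations are given in \S\ref{secB}.

\begin{theorem}\label{thmB}
Let $f\in K[[x,y]]$ be a singularity.

I. We have $\mu(f)=\mu(\tau(f))$. Only finitely many types have a given Milnor number.

II. For every type $\tau$, the scheme $Y_\tau$ is empty or smooth of pure dimension
$$m(\tau)+\mu(f)-\mu(\tau),$$
and it maps onto $\Delta_\tau$ with finite fibres. In particular $\Delta_{\tau(f)}$ has pure dimension $m(\tau(f))$.
\end{theorem}

\begin{corollary}\label{corB}
Every singularity $f\in K[[x,y]]$ satisfies
$$\rmod(f)=\max\{m(\tau)\mid \mu(\tau)=\mu(f),\ 0\in\overline{\Delta_\tau}\}\ \ge\ m(\tau(f)).$$
For $k\ge2\mu$, the equality $\rmod(f)=m(\tau(f))$ holds on a dense open subset of the variety of $k$-jets with Milnor number $\mu$.
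\end{corollary}

The $\mu$-constant stratum itself need not be smooth.

\begin{proposition}\label{propC}
Let $f=x^d+y^d$ with $p\nmid d$ and $d\ge 2p+2$. Then $\Delta_\mu$ is singular at $0$.
\end{proposition}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|l|}
\hline
$f$&Conditions&$N_1,N_2,\ldots$&$\mu$&$m(\tau(f))$\\
\hline
ordinary $d$-fold point&$p\nmid d$&$d$&$(d-1)^2$&$\binom{d-2}2+\binom{\lceil d/p\rceil+1}2-1$\\
\hline
$x^3+y^7$&$p=5$&$3,6,7,14,21$&$12$&$2$\\
\hline
$x^3+y^5$&$p=2$&$3,5,9,15$&$8$&$3$\\
\hline
$x^3+xy^2+y^5$&$p=2$&$3,5,7$&$8$&$4$\\
\hline
\end{tabular}
\medskip
\caption{Examples of types.}\label{table1}
\end{table}

\begin{remark}
(1) Suppose that $p$ divides no multiplicity in the embedded resolution of the curve $f=0$. Then this is also the resolution of $df$, and $b_j+2$ is the multiplicity at $P_j$ of the reduced total transform. The first sum in $m(\tau)$ is then the formula of Wall and Mattei. The remaining terms come from Frobenius, and they add up to $0$ if $p>N_j$ for all $j$.

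(2) The inequality in Corollary \ref{corB} can be strict. For $p=2$ the family $x^3+txy^2+y^5$ is $\mu$-constant, so Table \ref{table1} gives $\rmod(x^3+y^5)\ge4$. In particular this singularity should be removed from the bimodal list in the July 2015 version of \cite{Ng}.
\end{remark}

\section{Determining the type}\label{sec4}

We first describe one step of the algorithm of \S\ref{sectype}.

\begin{lemma}\label{lemstep}
Let $P\in D_i$ be a closed point, $i\ge 1$, and let $\pi$ be its blow-up, with exceptional curve $E$. Let $s,a,b$ be the numbers attached to $P$. Let $\ell$ be the colength of $I_i$ at $P$, and $\ell'$ the total colength of $I_{i+1}$ along $E$.
\begin{enumerate}
\item If $P$ is not bad, then $ab=0$ and no point of $E$ is bad.
\item If $P$ is bad, then $\ell'=\ell-ab$. Moreover $ab\ge1$ unless $s=a=1$. In the latter case $E$ has exactly one bad point, and this point lies on two components of $D_{i+1}$.
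\end{enumerate}
Finally, $a_1=1+\ord j(f)$, and $I_1$ has colength $\mu(f)-1-a_1b_1$.
\end{lemma}

\begin{proof}
Choose coordinates $u,v$ at $P$ such that $D_i$ is $u=0$ or $uv=0$. Let $e$ be a local equation of $E$.

Let $s=2$. The fields $u\partial_u,v\partial_v$ form a basis of both $\Theta_i$ and $\Theta_{i+1}$. So $I_i$ has two generators $A,B$, the number $a$ is their minimal order, and $I_{i+1}=e^{-a}(A,B)$. If $P$ is not bad, then $a=0$ and $I_{i+1}$ is trivial along $E$. Otherwise $a=b\ge1$, and Noether's formula gives
$$\ell'=(\pi^*\operatorname{div}A-aE)\cdot(\pi^*\operatorname{div}B-aE)=\ell-a^2 .$$

Let $s=1$, and let $N$ be the number attached to the component $u=0$. Then $I_i=(A,B)$, where $uf_u=u^NA$ and $f_v=u^NB$. Along $E$ the sheaf $\Theta_{i+1}$ has the local basis $u\partial_u,e\partial_v$. Hence
$$a=\min(\ord A,\,1+\ord B),\qquad b=a-1,\qquad I_{i+1}=e^{-a}(A,eB).$$
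If $A$ or $B$ is a unit, then $a\in\{0,1\}$ and $I_{i+1}$ is trivial along $E$. Otherwise $a\geq 1$ and
$$\ell'=(\pi^*\operatorname{div}A-aE)\cdot(\pi^*\operatorname{div}B-(a-1)E)=\ell-a(a-1).$$

Suppose now that $P$ is bad and $s=a=1$. Then $\ord A=1$. The identity $\partial_v(uf_u)=u\partial_uf_v$ gives $A_v=NB+uB_u$, which vanishes at $P$. So the curve $A=0$ is smooth and tangent to $D_i$. The bad points of $E$ lie on its strict transform, which meets $E$ only on the strict transform of $D_i$. This point is bad because $\ell'=\ell>0$.

Lastly, $\Theta_1$ has the local basis $e\partial_x,e\partial_y$, where $e$ is now an equation of $E_1$. So $a_1=1+\ord j(f)$, and $I_1$ has colength $\mu(f)-(a_1-1)^2=\mu(f)-1-a_1b_1$.
\end{proof}

\begin{lemma}\label{lemstop}
The algorithm stops after at most $2\mu(f)-1$ steps, and Theorem \ref{thmB}.I holds.
\end{lemma}

\begin{proof}
By Lemma \ref{lemstep}, after $i$ steps
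\begin{equation}\label{count}
\mu(f)-1=\sum_{j\le i}a_jb_j+\operatorname{colength}I_i ,
\end{equation}
and all terms are nonnegative. So at most $\mu(f)-1$ steps have $a_jb_j\ge1$.

Each step $j\ge2$ with $a_jb_j=0$ creates a new bad point on two components. That point contributes at least $1$ to \eqref{count}, whether or not it has been blown up. So there are at most $\mu(f)-1$ such steps as well.

At the end \eqref{count} reads $\mu(f)=\mu(\tau(f))$. The number of centres is bounded in terms of $\mu(f)$, and so are the numbers $a_j\le b_j+2$. This leaves finitely many types.
\end{proof}

\begin{lemma}\label{lemrec}
Let $\tau$ be a type. Let $X_r\to X_0$ be any sequence of blow-ups with the relation $\to$ of $\tau$, and let $Z=\sum N_jE_j$ with the $N_j$ of $\tau$. If $g\in\m$ satisfies $dg(\Theta_r)=\cO(-Z)$, then $g$ is a singularity of type $\tau$ and $X_r$ is the resolution of $dg$.
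\end{lemma}

\begin{proof}
The form $dg$ has no zero outside $D_r$, so $\mu(g)<\infty$. Since $N_1\ge2$, we have $g\in\m^2$. The numbers $a_j,b_j$ of $g$ along this sequence are those of $\tau$, and $X_r$ has no bad point.

Suppose that some $P_j$ with $j\ge2$ is not bad for $g$. By Lemma \ref{lemstep}(1), $ab=0$ at $P_j$ and at all centres above it. Now apply Lemma \ref{lemstep}(2) to a singularity of type $\tau$. It gives $ab\ge1$ at $P_j$ or at a centre above it, a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec5}

We repeatedly use the following fact. If $g_1,\ldots,g_n$ generate an $\m$-primary ideal of $K[[\x]]$, they form a regular sequence. Hence replacing one $g_i$ by $g_i^k$ multiplies the colength by $k$.

\subsection{From functions to maps}
A \emph{finite germ} is a tuple $\Phi=(\Phi_1,\ldots,\Phi_n)$ of elements of $\m\subset K[[x_1,\ldots,x_n]]$ generating an ideal of finite colength. This colength is its \emph{degree}. We write $\Phi\simeq\Psi$ if a chain of families of constant degree over connected varieties joins $\Phi$ to $\Psi$. We write $\Phi\times\Psi$ for the juxtaposition in separate variables.

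Coordinate changes preserve the class of $\Phi$. So does passing to other generators of the same ideal. Indeed, the two tuples differ by an invertible matrix $M(\x)$, the family $M(t\x)$ joins it to a constant matrix, and $GL_n$ is connected.

To a finite germ we attach the function
$$\cF(\Phi)=\sum_{i=1}^n x_i\Phi_i^p .$$
Its Jacobian ideal is $(\Phi_1^p,\ldots,\Phi_n^p)$, so $\mu(\cF(\Phi))=p^n\deg\Phi$. Therefore
\begin{equation}\label{functor}
\Phi\simeq\Psi\ \Rightarrow\ \cF(\Phi)\simeq\cF(\Psi),\qquad
\cF(\Phi\times\Psi)=\cF(\Phi)\oplus\cF(\Psi),\qquad \cF(z^k)=A_{pk}.
\end{equation}
The next proposition lets us deform the gradient $\nabla f=(f_1,\ldots,f_n)$ through maps which are not gradients.

\begin{proposition}\label{propgrad}
For every singularity $f$ in $n$ variables,
$$f\oplus A_{p^2}^{\oplus n}\simeq\cF(\nabla f)\oplus A_p^{\oplus n}.$$
\end{proposition}

\begin{proof}
Consider three families in the variables $x_1,\ldots,x_n,y_1,\ldots,y_n$, with parameter $t\in K$:
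\begin{align*}
F_t&=f+t\sum x_iy_i^p+\sum y_i^{p^2+1},\\
G_t&=f+\sum x_iy_i^p+\sum y_i\big((1-t)y_i^{p^2}-tf_i^p\big),\\
H_t&=tf+\sum x_iy_i^p-\sum y_if_i^p .
\end{align*}
Their Jacobian ideals, with $i$ running from $1$ to $n$, are
$$j(F_t)=(f_i+ty_i^p,\ y_i^{p^2}),\quad
j(G_t)=\big(f_i+y_i^p,\ y_i^{p^2}-t(f_i+y_i^p)^p\big),\quad
j(H_t)=(tf_i+y_i^p,\ f_i^p).$$
The first has $p^{2n}$ times the colength of $(f_i,y_i)$. The second equals $j(F_1)$. The third has $p^n$ times the colength of $(y_i^p,f_i)$. So every member of the three families has Milnor number $p^{2n}\mu(f)$.

We have $F_0=f\oplus A_{p^2}^{\oplus n}$, $F_1=G_0$, $G_1=H_1$ and
$$H_0=\cF(y_1,\ldots,y_n,-f_1,\ldots,-f_n).$$
This last germ generates the same ideal as $\nabla f\times y_1\times\cdots\times y_n$. Now apply \eqref{functor}.
\end{proof}

\subsection{Finite germs up to homotopy}

\begin{lemma}\label{lemplane}
A finite germ $\Phi$ of degree $d$ in two variables satisfies $\Phi\simeq(x^d,y)$.
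\end{lemma}

\begin{proof}
The variety $\mathcal H$ of ideals $I\subset K[[x,y]]$ of colength $d$ is irreducible. This is due to Brian\c con \cite{Bri} over $\mathbb C$ and to Premet \cite{Pre} over any algebraically closed field.

Every such $I$ satisfies $\m^{d+1}\subset\m I$. Consider the triples $(I,A,B)$, where $A,B\in I$ are polynomials of degree at most $d$. They form a vector bundle over $\mathcal H$. By Nakayama's lemma, those with $(A,B)=I$ form an open subset. This irreducible variety carries a family of finite germs of degree $d$. The family contains $(x^d,y)$ and a germ generating the same ideal as $\Phi$.
\end{proof}

Call a product of one-variable germs $z^{p^e}$, $e\ge0$, a \emph{Frobenius germ}. Write $\Phi\asymp\Psi$ if $\Phi\times\Pi\simeq\Psi\times\Pi'$ for some Frobenius germs $\Pi,\Pi'$, possibly empty. This is an equivalence relation on finite germs in any number of variables.

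\begin{proposition}\label{prophopf}
For every finite germ $\Phi$ there is a $k\ge1$ with $\Phi\asymp z^k$.
\end{proposition}

\begin{proof}
The case $n=1$ is clear, and $n=2$ follows from Lemma \ref{lemplane}. Let $n\ge3$, and put $\Phi'=(\Phi_1,\ldots,\Phi_{n-1})$ and $\x'=(x_1,\ldots,x_{n-1})$. By induction it suffices to find a finite germ $\Psi$ in the variables $\x'$ with $\Phi\asymp\Psi$.

\emph{Step 1. For any power $q$ of $p$, replacing a component of a finite germ by its $q$-th power preserves the $\asymp$-class.}
We may assume that it is the last component. The family $(\Phi',\Phi_n-tz,z^q)$ has constant degree $q\deg\Phi$. For $t=0$ it is $\Phi\times z^q$. For $t=1$ it generates the ideal $(\Phi',\Phi_n^q,z-\Phi_n)$, which a coordinate change turns into the ideal of $(\Phi',\Phi_n^q)\times z$.

\emph{Step 2. After a linear change of coordinates, $\Phi\asymp(\Phi',x_n^q-g)$ for some power $q$ of $p$ and some $g\in K[[\x']]$ with $g(0)=0$.}
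Let $R$ be the reduced ring of the curve $\Phi'=0$. On the normalization of each branch, some coordinate has nonzero derivative. So we may assume that $x_1$ has nonzero derivative on every branch.

Then $R$ is finite over $K[[x_1]]$. Its total ring of fractions is an \'etale $K((x_1))$-algebra generated by $x_2,\ldots,x_n$. Since $K$ is infinite, a general $K$-linear combination of these elements generates the algebra. We take it as $x_2$. As $n\ge3$, the image of $K[[\x']]$ in $R$ contains $K[[x_1]][x_2]$. Hence it contains $x_1^cR$ for some $c$, and so a power of the maximal ideal of $R$.

For a large power $q$ of $p$ we thus have $(x_n-\Phi_n)^q=g(\x')$ in $R$, with $g(0)=0$. In other words,
$$\eta=x_n^q-g-\Phi_n^q$$
is nilpotent modulo $\Phi'$. The degree of a finite germ $(\Phi',h)$ is the sum, over the branches of $\Phi'=0$, of the generic length along the branch times the order of $h$ on it. Hence $(\Phi',\Phi_n^q+t\eta)$ has constant degree. Together with Step 1 this proves the claim.

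\emph{Step 3. Elimination of $x_n$.}
By Step 1,
$$\Phi\asymp(\Phi_1^q,\ldots,\Phi_{n-1}^q,\,x_n^q-g).$$
Each $\Phi_i^q$ is a power series in $\x'$ and $x_n^q$. Let $\Psi_i\in K[[\x']]$ be obtained from it by substituting $g$ for $x_n^q$. Then the displayed germ generates the same ideal as $(\Psi,x_n^q-g)$.

For every $t$, the ring $K[[\x]]/(x_n^q-tg)$ is free of rank $q$ over $K[[\x']]$. So $\Psi$ is a finite germ, and the family $(\Psi,x_n^q-tg)$ has constant degree $q\deg\Psi$. For $t=0$ it is $\Psi\times x_n^q$. Hence $\Phi\asymp\Psi$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA} and Corollary \ref{corA}}

\begin{lemma}\label{lemmerge}
Let $a,b,c$ be positive multiples of $p$. Then $A_a\oplus A_b\oplus A_c\approx A_{abc}$. If $p>2$, then also $A_a\oplus A_b\approx A_{ab}$.
\end{lemma}

\begin{proof}
Let $\varphi(w)$ be a singularity in one variable whose Milnor number $k$ is a multiple of $p$. Then $\varphi\simeq A_k$, because the pencil $(1-t)\varphi+tw^{k+1}$ has Milnor number $k$ for all but at most one value of $t$.

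Permuting the components of $(u^{a/p},v^{b/p},w^{c/p})$ and using \eqref{functor}, we get
$$A_a\oplus A_b\oplus A_c\simeq uw^c+v^{b+1}+wu^a .$$
Add $tuv$ to the right hand side. The Jacobian ideal becomes $(w^c+tv,\ v^b+tu,\ u^a)$, which has colength $abc$ for all $t$. For $t=1$ the quadratic part is $uv$. By the splitting lemma \cite{GN}, this member is right equivalent to some $uv+\varphi(w)$, and $\varphi\simeq A_{abc}$.

For $p>2$ argue in the same way with $uv^b+vu^a+tu^2$, whose Jacobian ideal is $(v^b+2tu,\ u^a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The last assertion follows from Proposition \ref{propgrad}, Lemma \ref{lemplane} and \eqref{functor}.

For general $n$, apply Proposition \ref{prophopf} to $\nabla f$. With Proposition \ref{propgrad} and \eqref{functor} we obtain
$$f\oplus A_{q_1}\oplus\cdots\oplus A_{q_h}\simeq A_{k_1}\oplus\cdots\oplus A_{k_{h+n}},$$
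where the $q_i\ge p$ are powers of $p$ and the $k_i$ are multiples of $p$. Adding $A_p$ to both sides if necessary, we may assume that $h$ is odd.

Put $q_0=q_1\cdots q_h$, and let $q\ge p^2q_0$ be a power of $p$. Add $A_p\oplus A_{q/(pq_0)}$ to both sides. By Lemma \ref{lemmerge}, the left side is stably $\mu$-homotopic to $f\oplus A_q$. The right side has Milnor number $q\mu$ and consists of $h+n+2$ summands. If $n$ is even or $p>2$, Lemma \ref{lemmerge} merges them into $A_{q\mu}$. If $p=2$ and $n$ is odd, we keep one summand $A_2$. The others, which are odd in number, merge into $A_{q\mu/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
Let $f,g$ have the same Milnor number and the same number of variables. Theorem \ref{thmA} gives $f\oplus A_q\oplus Q\simeq g\oplus A_q\oplus Q'$. The nondegenerate forms $Q,Q'$ have the same rank, so they are equivalent. Apply $\nu$ and cancel $\nu(A_q\oplus Q)$.
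\end{proof}

\subsection{Proof of Theorem \ref{thmB} and Corollary \ref{corB}}\label{secB}
Part I is Lemma \ref{lemstop}. We prove part II for a more general family. Fix a numbered type $\tau$ with $r$ centres. Let $T$ be a smooth irreducible variety and $F\in\cO(T)[[x,y]]$, with all $F_t\in\m$. We assume:
\begin{equation}\label{versal}
\text{if $F_t$ has type $\tau$, the derivatives of $F$ along the tangent space $T_tT$ span }\m/\m j(F_t).
\end{equation}
We shall construct $Y_\tau\to T$ and show that $Y_\tau$ is empty or smooth of pure dimension
\begin{equation}\label{dimY}
\dim T-\mu(\tau)-1+m(\tau).
\end{equation}
For the semiuniversal unfolding $\dim T=\mu(f)+1$, so this is the assertion.

\medskip
\emph{Step 1. The variety of centres.}
Let $C$ parametrize the sequences $P_1,\ldots,P_r$ with the relation $\to$ of $\tau$. If $s_j=2$, the point $P_j$ is determined by the earlier ones. If $s_j=1$, it runs through the points of a given $E_l$ lying on no other component. So $C$ is built by a tower of smooth surjective morphisms. It is smooth of dimension $\phi=\#\{j\mid s_j=1\}$.

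Over $C$ we have the universal sequence of blow-ups of the plane, on which $\sum E_j$ has relative normal crossings. Our conditions only involve finite neighbourhoods of this divisor. We may therefore pass freely between $\mathbb A^2$ and $\operatorname{Spec}K[[x,y]]$.

For $\gamma\in C$ let $X=X_r$, $D=D_r$ and $\Theta=\Theta_r$ be the corresponding objects. Let $E_j^*$ be the total transform on $X$ of the exceptional curve of $P_j$. Put
$$Z=\sum N_jE_j=\sum a_jE_j^*,\qquad W=\sum\lceil N_j/p\rceil E_j=\sum c_jE_j^* .$$
We have $H^0(\cO_X)=K[[x,y]]$ and $H^1(\cO_X)=0$. Also $H^2$ vanishes on coherent sheaves, so $H^1$ is right exact. In particular $H^1(\cO_Z)=H^1(\cO_W)=0$. Since $E_i^*\cdot E_j^*=-\delta_{ij}$ and $K_X=\sum E_j^*$, adjunction gives
\begin{equation}\label{ranks}
h^0(\cO_Z)=\sum\frac{a_j(a_j+1)}2,\qquad h^0(\cO_W)=\sum\frac{c_j(c_j+1)}2,\qquad h^0(\cO_{E_j^*})=1 .
\end{equation}

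\medskip
\emph{Step 2. The equations.}
We claim that a local function $g$ on $X$ satisfies $dg(\Theta)\subset\cO(-Z)$ if and only if it is locally a $p$-th power modulo $\cO(-Z)$. The condition is sufficient because $\Theta$ preserves $\cO(-Z)$ and kills $p$-th powers.

Conversely, choose local functions $u,v$ such that $du,dv$ is a basis of the differentials and $D$ is $uv=0$. Here we allow $u$ or $v$ to be a unit. Then $u\partial_u,v\partial_v$ is a basis of $\Theta$. Write
$$g=\sum_{0\le i,k<p}g_{ik}^pu^iv^k .$$
The two fields act on the $(i,k)$-th term by the scalars $i$ and $k$. So each term with $(i,k)\ne(0,0)$ is obtained from $g$ by applying a polynomial without constant term in $u\partial_u,v\partial_v$. If $dg(\Theta)\subset\cO(-Z)$, all these terms lie in $\cO(-Z)$. This proves the claim.

The map $h\mapsto h^p$ is an injection $\cO_W\to\cO_Z$. So for $g\in K[[x,y]]$ the inclusion $dg(\Theta)\subset\cO(-Z)$ means that $g|_Z=h^p$ for some $h\in H^0(\cO_W)$.

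By the vanishing of $H^1$, the spaces $H^0(\cO_W)$ and $H^0(\cO_Z)$ form vector bundles $\mathcal U$ and $\mathcal V$ on $C$, compatibly with base change. The $p$-th power map induces a linear map $\operatorname{Fr}_C^*\mathcal U\to\mathcal V$, where $\operatorname{Fr}_C$ is the absolute Frobenius. It is injective on every closed fibre, since $K$ is perfect. Its cokernel $\mathcal Q$ is therefore a vector bundle.

The family $F$ defines a section $\sigma$ of the pullback of $\mathcal Q$ to $C\times T$. Its zeros are the pairs $(\gamma,t)$ with $dF_t(\Theta)\subset\cO(-Z)$. Among these, equality is an open condition, because it can be tested along the proper curve $D$. We define $Y_\tau$ as the corresponding open subscheme of the zero scheme of $\sigma$.

By Lemma \ref{lemrec}, the points of $Y_\tau$ are the pairs such that $F_t$ has type $\tau$ and $\gamma$ is its resolution. In particular $Y_\tau\to T$ has finite fibres, and its image is the set of members of type $\tau$.

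Fix $(\gamma,t)\in Y_\tau$ and put $g=F_t$. We shall show that
$$d\sigma\colon T_\gamma C\oplus T_tT\to\mathcal Q_\gamma$$
is surjective.

\medskip
\emph{Step 3. Moving the centres.}
Let $\Theta^{(i)}$ be the pullback of $\Theta_i$ to $X$, so that
$$\Theta=\Theta^{(r)}\subset\cdots\subset\Theta^{(1)}.$$
The form $dg$ maps $\Theta^{(1)}$ into $\cO_X$ and maps $\Theta$ onto $\cO(-Z)$. It thus induces a map
$$\delta\colon H^0(\Theta^{(1)}/\Theta)\to H^0(\cO_Z).$$
We claim that $d\sigma(T_\gamma C)$ is the image of $\operatorname{im}\delta$ in $\mathcal Q_\gamma$.

A vector $\xi\in T_\gamma C$ gives a deformation $X_\epsilon$ of $X$ and of the $E_j$ over $K[\epsilon]$, where $\epsilon^2=0$. On small affine open sets $U$ choose trivializations of $X_\epsilon$ respecting all $E_j$. The surface $X_1$ does not vary. In these trivializations the morphism $X_\epsilon\to X_1$ reads $h\mapsto h+\epsilon\theta_U(h)$. It respects the exceptional divisors, so $\theta_U$ is a section of $\Theta^{(1)}$. Another trivialization changes $\theta_U$ by a section of $\Theta$. We obtain a linear map
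$$\rho\colon T_\gamma C\to H^0(\Theta^{(1)}/\Theta).$$

Write $g|_Z=h^p$, and lift $h$ to $\tilde h\in H^0(\cO_{W_\epsilon})$. In each trivialization $\tilde h^p=h^p$, because $\epsilon^p=0$. So on $Z_\epsilon$ the pullback of $g$ differs from $\tilde h^p$ by $\epsilon\theta_U(g)$. Hence $d\sigma(\xi)$ is the class of $\delta\rho(\xi)$.

To prove the claim it remains to show that $\rho$ is onto. Filter its target by the subspaces $H^0(\Theta^{(j)}/\Theta)$. The successive quotients embed in $H^0(\Theta^{(j-1)}/\Theta^{(j)})$, for $2\le j\le r$. We use the bases from the proof of Lemma \ref{lemstep}.

If $s_j=2$, then $\Theta^{(j-1)}=\Theta^{(j)}$. If $s_j=1$, take coordinates $u,v$ at $P_j$ with $D_{j-1}=\{u=0\}$. Then $\Theta^{(j-1)}/\Theta^{(j)}=\cO_{E_j^*}\,\partial_v$, whose space of sections is $K\partial_v$ by \eqref{ranks}. Choose $\xi$ fixing $P_1,\ldots,P_{j-1}$ and moving $P_j$ to $(u,v)=(0,\epsilon)$. Such a vector exists by Step 1. Since $X_{j-1}$ does not vary, $\theta_U\in\Theta^{(j-1)}$. After the translation $v\mapsto v-\epsilon$ the centre $P_j$ does not vary either, so $\theta_U-\partial_v\in\Theta^{(j)}$ near $E_j^*$. Thus $\rho(\xi)$ generates the $j$-th quotient, and $\rho$ is onto.

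\medskip
\emph{Step 4. Surjectivity of $d\sigma$.}
The form $dg$ gives a commutative diagram with exact rows:
$$\begin{array}{ccccccc}
H^0(\Theta^{(1)})&\to&H^0(\Theta^{(1)}/\Theta)&\to&H^1(\Theta)&\to&H^1(\Theta^{(1)})\\[2pt]
\downarrow&&\downarrow{\scriptstyle\delta}&&\downarrow&&\\[2pt]
K[[x,y]]&\to&H^0(\cO_Z)&\to&H^1(\cO(-Z)).&&
\end{array}$$
The sheaf $\Theta^{(1)}$ is generated by $x\partial_x,y\partial_x,x\partial_y,y\partial_y$, so $H^1(\Theta^{(1)})=0$. The right vertical arrow is onto, because $\Theta\to\cO(-Z)$ is onto. Hence $H^0(\cO_Z)$ is spanned by $\operatorname{im}\delta$ and the image of $K[[x,y]]$.

By \eqref{versal}, $K[[x,y]]$ is spanned by the constants, by $\m j(g)$, and by the derivatives of $F$ along $T_tT$. Constants are $p$-th powers, so they vanish in $\mathcal Q_\gamma$. Vector fields vanishing at the origin are sections of $\Theta^{(1)}$, so $\m j(g)$ maps into $\operatorname{im}\delta$. The derivatives of $F$ map into $d\sigma(T_tT)$. With Step 3 this shows that $d\sigma$ is surjective.

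\medskip
\emph{Step 5. The dimension.}
It follows that $Y_\tau$ is smooth of pure dimension $\dim T+\phi-\operatorname{rk}\mathcal Q$. From $b_j=a_j+s_j-2$ we get
$$\frac{a_j(a_j+1)}2=a_jb_j-\frac{b_j(b_j-1)}2+
\begin{cases}3,&s_j=0,\\ 1,&s_j=1,\\ 0,&s_j=2.\end{cases}$$
Only $j=1$ has $s_j=0$. Summing over $j$ and using \eqref{ranks} and \eqref{formula}, we find
$$\operatorname{rk}\mathcal Q=\mu(\tau)+1+\phi-m(\tau).$$
This gives \eqref{dimY} and completes the proof of Theorem \ref{thmB}. \qed

\begin{proof}[Proof of Corollary \ref{corB}]
Near $0$, the stratum $\Delta_\mu$ is the union of the finitely many constructible sets $\Delta_\tau$ with $\mu(\tau)=\mu(f)$. The closure of each nonempty one has pure dimension $m(\tau)$. The formula now follows from \eqref{svoray}.

Next let $T$ be the space of $k$-jets, with $k\ge2\mu$. Condition \eqref{versal} holds for the types with $\mu(\tau)=\mu$, so the jets of each such type form a constructible set. Hence the type is locally constant on a dense open subset of the variety of jets with Milnor number $\mu$. If the jet of $f$ lies in this subset, finite determinacy gives $\Delta_\mu=\Delta_{\tau(f)}$ near $0$. So $\rmod(f)=m(\tau(f))$.
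\end{proof}

\subsection{Proof of Proposition \ref{propC}}
The group $K^*$ acts on the unfolding by $f_\lambda\mapsto t^df_\lambda(x/t,y/t)$ and preserves $\Delta_\mu$. The coefficient of a monomial of degree $i\ge1$ has weight $d-i$.

Suppose that $\Delta_\mu$ is smooth at $0$. The ideal of its closure is weighted homogeneous. So at $0$ it is generated by weighted homogeneous polynomials with linearly independent linear parts. Each of them has the weight of some coordinate, hence weight at most $d-1$.

Let $V$ be the subspace of the base formed by the binary forms of degree $p+1$. Its coordinates have weight $w=d-p-1$, and $2w>d-1$. So every generator restricts to a linear form on $V$, possibly zero. Thus $\Delta_\mu\cap V$ agrees near $0$ with a linear subspace. Being $K^*$-invariant, it equals that subspace.

The Jacobian ideal of $f+xy^p$ is $(d\,x^{d-1}+y^p,\ y^{d-1})$, of colength $(d-1)^2=\mu(f)$. So $xy^p\in\Delta_\mu\cap V$, and by symmetry $x^py\in\Delta_\mu\cap V$. However, the partial derivatives of $f+xy^p+x^py$ have initial forms $y^p$ and $x^p$. Its Milnor number is therefore $p^2<\mu(f)$, a contradiction. \qed

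\end{document}
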